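# Short Proofs of the Streaming Dichotomies for Subgraph Finding

Claude

*Autonomous unpublished manuscript*

## Abstract

Shih, Tsai, Tsai, and Wu classified the fixed patterns that can be found in a graph stream with subquadratic space. Their four dichotomies cover undirected and oriented patterns, each as a subgraph and as an induced subgraph. We give a short, self-contained proof of all four.

- The multi-pass lower bounds come from one two-party construction. For non-bipartite patterns, it is analyzed through the homomorphism core.
- The single-pass lower bounds come from one count of non-backtracking walks.
- Oriented forests are found by repeatedly discarding an irrelevant arc, with no color-coding.
- The three tractable induced patterns are found by one algorithm, which combines a fingerprint with binary search.

As in the original theorems, the algorithms are deterministic and return a copy, and the lower bounds apply to randomized detection. The number of passes for induced $P_4$ drops from $O(\log^2 n)$ to $O(\log n)$.

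## 1 Introduction

Recommendation, fraud detection, and network monitoring all involve looking for a small *pattern* in a graph that is too large to store; see the references in [SSTW26]. The memory needed depends sharply on the pattern. Triangles, larger cliques, and odd cycles require quadratic space for any constant number of passes [BOV13, BC17]. A bipartite pattern, by contrast, must appear once a subquadratic number of edges has been read.

Shih, Tsai, Tsai, and Wu [SSTW26] located the boundary between these behaviors for four versions of the problem. Their proofs use several separate structural analyses, multiparty communication, perfect hash families, and a streaming implementation of a parallel cograph algorithm. We show that much less is needed. We first fix the problems and the model.

**Definition 1 (Pattern finding).** Fix a graph $H$ on $h\ge3$ vertices, not necessarily connected. Given a graph $G$ on $n\ge h$ vertices, $\mathrm{Sub}(H)$ asks for a copy of $H$ in $G$, and $\mathrm{IndSub}(H)$ asks for an induced copy. If there is none, the algorithm must say so. In $\mathrm{Sub}(\vec H)$ and $\mathrm{IndSub}(\vec H)$, both graphs are oriented and copies must respect directions. *Detection* asks only whether a copy exists.

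**Definition 2 (Insertion-only streams).** The vertex set is $[n]=\{1,\dots,n\}$, and the stream lists each edge or arc once, in arbitrary order. An algorithm is charged for its passes over the stream and its bits of memory. Running time is not restricted.

A vertex of an oriented graph is *internal* if it has both an incoming and an outgoing arc. A graph without internal vertices is *well-oriented* (WO). For bipartite $H$, take in each component the smaller of the maximum degrees of its two sides, and let $\Delta'(H)$ be the largest of these numbers. Table 1 lists the bounds we prove. The classification is that of [SSTW26], and our contribution is the proof.

| Problem | Pattern | Space (bits) | Passes | Theorem |
|---|---|---|---|---|
| $\mathrm{Sub}(H)$ | non-bipartite | $\Omega(n^2/p)$ | $p$ | 3 |
| | bipartite | $O(n^{2-1/\Delta'(H)}\log n)$ | 1 | 3 |
| $\mathrm{Sub}(\vec H)$ | non-bipartite | $\Omega(n^2/p)$ | $p$ | 8 |
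| | a component has two internal vertices, or one and a cycle | $\Omega(n^2)$ | 1 | 8 |
| | any other forest | $O(n\log n)$ | 1 | 8 |
| | any other pattern | $O(n^{2-1/\Delta'(H)}\log n)$ | 1 | 8 |
| $\mathrm{IndSub}(H)$ | $P_3$, co-$P_3$, $P_4$ | $O(n\log n)$ | $O(\log n)$ | 11 |
| | any other pattern | $\Omega(n^2/p)$ | $p$ | 11 |
| $\mathrm{IndSub}(\vec H)$ | an orientation of co-$P_3$ | $O(n\log n)$ | $O(\log n)$ | 16 |
| | any other pattern | $\Omega(n^2/p)$ | $p$ | 16 |

*Table 1. Upper bounds are for deterministic finding. Lower bounds are for randomized detection.*

### 1.1 Our Techniques

For the multi-pass lower bounds, we cut the pattern in two, take many copies of each part, and divide the edges across the cut between two players. For a non-bipartite pattern, the cut is chosen from a cycle in its core. This replaces the shortest odd cycle components and the multiparty game of [SSTW26]. Our instances can be oriented directly, so the random-orientation reduction also disappears.

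The single-pass lower bound in [SSTW26] has separate proofs for its two kinds of hard component. We use a feature they share: a breadth-first forest grown from the internal vertices misses an arc. Any missed arc gives a reduction.

For oriented forests, we show that every large enough set of arcs contains one that can be forgotten. This replaces online $k$-core maintenance, layering, color-coding, and derandomization.

For induced patterns, we use only the fact that $P_4$-free graphs have short descriptions. We reconstruct the first initial segment of the vertex set that contains the pattern, and we never decompose the input. This algorithm uses exhaustive search between passes. It therefore takes exponential time, whereas the decomposition in [SSTW26] is efficient. The dichotomies concern only passes and space.

### 1.2 Related Work

Several ingredients come from [SSTW26]: the use of many copies of two parts of the pattern, complementation, greedy regrowth of subtrees, and the instances for oriented $P_3$ and $P_4$. The Index instance in Section 4.1 is also theirs, and a similar one appears in Kari et al. [KMRS15]. Our choice of arc and its analysis are different. The $C_4$ instance is a variant of one due to Le Gall and Miyamoto [LM21].

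Cores [HN92] are a familiar way to force a copy of a pattern to respect a vertex partition. Marx [Mar10] and Dalirrooyfard and Vassilevska Williams [DV22] use them in this way for running-time lower bounds. The peeling step in Lemma 10 is standard in the study of antidirected trees; see Stein and Zárate-Guerén [SZ22].

Montealegre et al. [MPRT20] reconstruct graphs from small classes in the congested clique by guessing from a fingerprint and then verifying. Ewaied [Ewa26] uses this approach to detect induced $P_4$ deterministically in CONGEST. These are the closest precedents for Section 5.2. A streaming algorithm must also store its hash function, for which we use a modulus as in Fredman, Komlós, and Szemerédi [FKS84]. The search over initial segments then turns detection into finding.

## 2 Notation

An oriented graph $\vec H$ is obtained by directing each edge of a simple graph $H$. Its components, cycles, and distances are those of $H$. We write $P_k$ and $C_k$ for the path and cycle on $k$ vertices, $\overline H$ for the complement, and co-$P_3$ for $\overline{P_3}$. A *homomorphism* is a vertex map that sends edges to edges.

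Let $R^p(\Pi)$ be the space needed for the detection version of $\Pi$ with $p$ passes and success probability $2/3$. Let $D^p(\Pi)$ be the space needed to solve $\Pi$ deterministically with $p$ passes. Implied constants may depend on the pattern. For the non-induced problems we assume that the pattern has an edge, since they are otherwise trivial.

Appendix A proves the Turán bound we need and states the classical facts we cite. No result of [SSTW26] is assumed.

## 3 Undirected Simple Graphs

**Theorem 3.** *If $H$ is non-bipartite, then $R^p(\mathrm{Sub}(H))=\Omega(n^2/p)$. Otherwise, $D^1(\mathrm{Sub}(H))=O(n^{2-1/\Delta'(H)}\log n)$.*

For the upper bound, store the first $\lceil 3hn^{2-1/\Delta'(H)}\rceil$ edges. If the stream is shorter, we have all of $G$. If not, Lemma 18, applied to any orientation of the stored edges and a WO orientation of $H$, shows that they contain $H$.

For the lower bound we use the following notion, which also serves in Sections 4 and 5.

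**Definition 4 (Gadget).** Let $H$ be an undirected or oriented pattern. A *gadget* for $H$ assigns to every $t$ and all $S,T\subseteq[t]^2$ a graph $G(S,T)$ of the same kind, on the vertices $v_i$ with $v\in V(H)$ and $i\in[t]$, such that:

1. The vertex pairs are divided between Alice and Bob, independently of $S$ and $T$. The set $S$ determines the graph on Alice's pairs, and $T$ determines it on Bob's.
2. If $(i,j)\in S\cap T$, then some induced embedding of $H$ sends each $v$ to $v_i$ or $v_j$.
3. If $S\cap T=\varnothing$, then there is no induced copy of $H$.

The gadget is *strong* if $S\cap T=\varnothing$ excludes all copies of $H$. We call $v_i$ the *clone* of $v$ with *index* $i$.

### 3.1 Space Lower Bounds from Gadgets

**Lemma 5.** *If $H$ has a gadget, then $R^p(\mathrm{IndSub}(H))=\Omega(n^2/p)$. If the gadget is strong, then also $R^p(\mathrm{Sub}(H))=\Omega(n^2/p)$. If an undirected $H$ has a gadget, or a strong gadget, then so does every orientation of $H$.*

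*Proof.* Put $t=\lceil n/h\rceil$, and give Alice and Bob sets $S,T\subseteq[t-1]^2$. Delete vertices of index $t$ from $G(S,T)$ until $n$ vertices remain. The result contains the pattern exactly when $S$ and $T$ intersect. Each player streams the edges on their own pairs and hands over the memory. A $p$-pass algorithm with $s$ bits thus solves Set-Disjointness with $O(ps)$ bits, and Fact 19 gives $s=\Omega(n^2/p)$.

For the last claim, direct each edge $u_iv_j$ as $uv$ is directed in $\vec H$. If $uv$ is not an edge of $H$, use any fixed rule. All the conditions are preserved. ∎

### 3.2 Existence of Gadgets

Choose disjoint sets $A,B\subseteq V(H)$. The *$(A,B)$-template* replaces each edge $uv$ of $H$ by the following edges, keeping its direction if it has one.

- If $u,v$ are both in $B$ or both outside $B$, take $u_iv_i$ for all $i\in[t]$.
- If $u\in B$ and $v\in A$, take $u_iv_j$ for all $(i,j)\in S$.
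- If $u\in B$ and $v\notin A\cup B$, take $u_iv_j$ for all $(i,j)\in T$.

We may also add *filler* edges, independent of $S$ and $T$. A filler edge joins $u_i$ to $v_j$, where $i\ne j$ and $u,v$ are both in $B$ or both outside $B$. The case $u=v$ is allowed.

**Lemma 6.** *Every template, with any filler, satisfies conditions 1 and 2.*

*Proof.* Alice gets the pairs consisting of a clone from $A$ and a clone from $B$. Bob gets the rest. If $(i,j)\in S\cap T$, then $\{u_i:u\in B\}\cup\{v_j:v\notin B\}$ spans no filler edge and induces $H$. ∎

**Proposition 7.** *Every non-bipartite graph $H$ has a strong gadget.*

*Proof.* Choose a homomorphism $f:H\to K$, where $K$ is a subgraph of $H$ with as few vertices as possible. Every homomorphism $g:K\to K$ permutes $V(K)$, since otherwise $gf$ would map $H$ to a smaller subgraph. As $K$ is finite, $g$ is an automorphism.

Since $H$ is non-bipartite, so is $K$. Let $a,b,c$ be consecutive vertices on a cycle $C$ of $K$. Let $G$ be the template with $A=f^{-1}(a)$, $B=f^{-1}(b)$, and no filler. Forgetting indices is a homomorphism $\pi:G\to H$.

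Suppose $G$ contains $H$. Restricting the copy to $K$ gives a homomorphism $\varphi:K\to G$, and $g=f\pi\varphi$ is an automorphism of $K$. After replacing $\varphi$ by $\varphi g^{-1}$, we may assume that $f\pi\varphi$ is the identity. Thus $\varphi(x)$ is a clone of a vertex in $f^{-1}(x)$, for each $x\in V(K)$.

The image of the path $C-b$ avoids the clones of $B$, so all its vertices have the same index $j$. Let $i$ be the index of $\varphi(b)$. The edge $\varphi(b)\varphi(a)$ gives $(i,j)\in S$, and the edge $\varphi(b)\varphi(c)$ gives $(i,j)\in T$. Hence $S\cap T\neq\varnothing$. ∎

Lemma 5 now completes the proof of Theorem 3.

## 4 Oriented Graphs

**Theorem 8.** *Let $\vec H$ be an oriented pattern.*

- *(a) If $H$ is non-bipartite, then $R^p(\mathrm{Sub}(\vec H))=\Omega(n^2/p)$.*
- *(b) If some component has two internal vertices, or has an internal vertex and a cycle, then $R^1(\mathrm{Sub}(\vec H))=\Omega(n^2)$.*
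- *(c) In the absence of such a component, every component is WO or is a tree with one internal vertex. Then $D^1(\mathrm{Sub}(\vec H))=O(n^{2-1/\Delta'(H)}\log n)$, and $D^1(\mathrm{Sub}(\vec H))=O(n\log n)$ if $H$ is a forest.*

Part (a) follows from Proposition 7 and Lemma 5. We prove the other two parts in turn.

### 4.1 Hard Patterns in the Single-Pass Model

**Proposition 9.** *Under the hypothesis of Theorem 8(b), $R^1(\mathrm{Sub}(\vec H))=\Omega(n^2)$.*

*Proof.* Let $\rho(x)$ be the distance in $H$ from $x$ to the nearest internal vertex. Run breadth-first search in $H$ from all internal vertices at once. Each resulting tree contains exactly one internal vertex, its root. The component in the hypothesis is covered by these trees but is not one of them. It therefore has an arc $e=(u,v)$ that lies in none of the trees. Put
$$m=\min\{\rho(u),\rho(v)\},\qquad \ell=\rho(u)+\rho(v)+1\le 2m+2 .$$

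A *link* in an oriented graph is a walk of length $\ell$ in the underlying graph that starts and ends at internal vertices and never immediately reverses a step. Its two ends may coincide. Embeddings send distinct links to distinct links, so any graph containing $\vec H$ has at least as many links as $\vec H$. Moreover, some link of $\vec H$ uses $e$: go from a root to $u$ in its tree, cross $e$, and go from $v$ to its root.

We reduce from Index on $[t]^2$, where $t=\lfloor(n-h)/2\rfloor$. Alice holds $S$ and streams the arcs $(x_i,y_j)$ for $(i,j)\in S$. Bob holds a pair $(i,j)$ and streams $\vec H-e$, placing $u$ at $x_i$, $v$ at $y_j$, and the other pattern vertices at fresh vertices. Call the resulting graph $\vec G$. If $(i,j)\in S$, then $\vec G$ contains $\vec H$.

Suppose $(i,j)\notin S$. Alice's arcs leave the $x$'s and enter the $y$'s, just as $e$ leaves $u$ and enters $v$. Hence every internal vertex of $\vec G$ is an internal vertex of $\vec H$. Assume that a link of $\vec G$ uses one of Alice's arcs, and cut it just before the first such arc and just after the last.

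- The two outer pieces run in $H$ between an internal vertex and $\{u,v\}$. Each has length at least $m$.
- The middle piece starts and ends in $\{u,v\}$, and has length at least $3$. Indeed, $u$ and $v$ are non-adjacent in $\vec G$, they have no common neighbor in Alice's bipartite graph, and the walk does not reverse a step.

The total length is at least $2m+3>\ell$, a contradiction. So every link of $\vec G$ is a link of $\vec H$ that avoids $e$. Thus $\vec G$ has fewer links than $\vec H$ and cannot contain it.

The memory of a single-pass algorithm after Alice's arcs therefore solves Index. By Fact 19, it has $\Omega(t^2)=\Omega(n^2)$ bits. ∎

### 4.2 Tractable Patterns in the Single-Pass Model

**Lemma 10 (Irrelevant arc).** *Let $\vec F$ be an oriented forest on at most $h$ vertices, with at most one internal vertex per component. From any set $E$ of more than $2hn$ arcs on $[n]$, one can select an arc $e$ with the following property. If an oriented graph $\vec G$ includes $E$ and contains $\vec F$, then $\vec G-e$ contains $\vec F$.*

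*Proof.* While some vertex has between $1$ and $h$ outgoing arcs in $E$, delete those arcs, and do the same for incoming arcs. Each vertex triggers each rule at most once, so a nonempty set $E'$ survives. Every nonzero in-degree or out-degree in $E'$ exceeds $h$. Let $e$ be any arc of $E'$.

Root each component of $\vec F$ at its internal vertex, or anywhere if it has none. Suppose a copy of $\vec F$ in $\vec G$ uses $e$ for the arc between a vertex $y$ and its parent. Remove $y$ and its descendants from the copy. We put them back from the top down, using arcs of $E'-e$.

Let $z$ be the next vertex to place and $w$ its parent. By symmetry, assume that their arc is $w\to z$. We claim that the image of $w$ is the tail of an arc of $E'$. If $z=y$, that arc is $e$. Otherwise $w$ is not a root, so it is not internal. The arc between $w$ and its own parent then also leaves $w$, and we have already mapped that arc into $E'$.

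Consequently the image of $w$ has at least $h$ out-neighbors in $E'-e$. Fewer than $h$ vertices are occupied, so one of these out-neighbors is free for $z$. ∎

*Proof of Theorem 8(c).* Let $\vec F$ be the union of the tree components of $\vec H$. Let $\vec W$ be the union of the other components, which is WO.

Add each arriving arc to a set $E$. Whenever $|E|>2hn$, discard the arc selected by Lemma 10. Applying the lemma to the graph of stored and unread arcs shows that no discard destroys the last copy of $\vec F$. So the final set $E$ contains $\vec F$ if and only if $\vec G$ does. This takes $O(n\log n)$ bits and settles the case of forests.

If $\vec W$ is nonempty, also store the first $\lceil 3hn^{2-1/\Delta'(H)}\rceil$ arcs. If the stream is shorter, search $\vec G$ directly. Otherwise, look for $\vec F$ in $E$. If there is no copy, then $\vec G$ does not contain $\vec H$. If there is one, Lemma 18 gives a copy of $\vec W$ that is vertex-disjoint from it among the stored arcs. Together they form $\vec H$. ∎

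## 5 Induced Subgraph Finding

**Theorem 11.** *If $H$ is $P_3$, co-$P_3$, or $P_4$, then $\mathrm{IndSub}(H)$ has a deterministic algorithm with $O(\log n)$ passes and $O(n\log n)$ bits. For every other $H$, $R^p(\mathrm{IndSub}(H))=\Omega(n^2/p)$.*

### 5.1 Hard Undirected Patterns

By Lemma 5, the lower bound follows from the next proposition.

**Proposition 12.** *Every undirected pattern other than $P_3$, co-$P_3$, and $P_4$ has a gadget.*

*Proof.* Complementing every graph $G(S,T)$ turns a gadget for $H$ into one for $\overline H$. By Proposition 7, we may therefore assume that both $H$ and $\overline H$ are bipartite. Then $H$ has no independent set of size three, so each of its two sides has at most two vertices. The only such graphs are $P_3$, co-$P_3$, $P_4$, $C_4$, and $\overline{C_4}$. It remains to treat $C_4$.

Label the cycle $a,b,c,d$. Take the $(\{a\},\{b\})$-template, and use filler to make the vertices $b_i$ a clique. Without the vertices $d_j$, the graph splits into a clique and an independent set, and such a graph has no induced $C_4$. So an induced $C_4$ contains some $d_j$. It also contains the only two neighbors $a_j,c_j$ of $d_j$, and a second common neighbor of these, which must be some $b_i$. Hence $(i,j)\in S\cap T$. ∎

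### 5.2 Tractable Undirected Patterns

Call a graph on $[k]$ *nearly $P_4$-free* if deleting vertex $k$ leaves no induced $P_4$. By Fact 20, such a graph can be described by an expression that builds the first $k-1$ vertices with disjoint unions and joins, followed by the neighborhood of $k$. For $k\le n$, this description has $\beta=O(n\log n)$ bits. Adjacency can be read from it in $O(\beta)$ space.

**Lemma 13.** *Let $k\le n$. With two passes and $O(n\log n)$ bits, one can deterministically compute a description of a streamed graph $G$ on $[k]$, or correctly report that $G$ is not nearly $P_4$-free.*

*Proof.* Encode a graph $X$ on $[k]$ by the integer
$$\nu(X)=\sum_{uv\in E(X),\ u<v}2^{(u-1)n+v-1}<2^{n^2}.$$
Multiply $|\nu(X)-\nu(Y)|$ over all pairs of distinct nearly $P_4$-free graphs on $[k]$. There are at most $2^\beta$ such graphs, so the product is a positive integer below $2^N$, where $N=n^24^\beta$. It has fewer than $N$ prime factors, so one of the first $N$ primes does not divide it. By Chebyshev's bound, that prime is $O(N\log N)$.

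Thus there is a modulus $q$ of $O(\beta)$ bits under which all nearly $P_4$-free graphs on $[k]$ have different residues. The algorithm finds the least such $q$ by trying $q=2,3,\dots$ against all pairs of descriptions. Residues are accumulated one edge at a time, and described graphs are compared one vertex pair at a time. So $O(\beta)$ bits suffice.

In the first pass, compute $\nu(G)\bmod q$. Search the descriptions for a graph $X$ with this residue. In the second pass, test whether $G=X$ by checking that every streamed edge is in $X$ and that the edge counts agree. Return $X$ if the test succeeds. If $G$ is nearly $P_4$-free, then $X$ exists and equals $G$. In every other outcome, we may therefore report that it is not. ∎

**Proposition 14.** *If $H$ is an induced subgraph of $P_4$, then $\mathrm{IndSub}(H)$ has a deterministic algorithm with $O(\log n)$ passes and $O(n\log n)$ bits.*

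*Proof.* Let $G_k$ be the subgraph of $G$ induced by $[k]$. Running Lemma 13 on $G_k$ decides whether $G_k$ has an induced $H$. If we get a description, we search it. If we do not, then $G_k$ has an induced $P_4$ and hence an induced $H$.

If $G_n$ has no induced $H$, report this. Otherwise, use binary search to find the least $k$ for which $G_k$ has one. Then $G_{k-1}$ has no induced $H$ and hence no induced $P_4$. So Lemma 13 returns a description of $G_k$, from which we extract a copy. ∎

Both $P_3$ and co-$P_3$ are induced subgraphs of $P_4$, so Theorem 11 is proved.

**Remark 15.** For $P_3$, two passes suffice, as was also shown in [SSTW26]. In the first pass, compute all degrees and the least vertex $\mu(v)$ in each closed neighborhood, and group the vertices by $\mu$. In the second, look for an edge $uv$ with $\mu(u)<\mu(v)$, which gives the induced path $\mu(u),u,v$. Also store the neighborhood of one vertex $w$, if there is one, whose degree is less than the number of other vertices in its group. A non-neighbor $w'$ among those vertices gives the induced path $w,\mu(w),w'$. If neither case occurs, $G$ is a disjoint union of cliques and has no induced $P_3$.

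### 5.3 Oriented Patterns

**Theorem 16.** *If $H$ is co-$P_3$, then $\mathrm{IndSub}(\vec H)$ has a deterministic algorithm with $O(\log n)$ passes and $O(n\log n)$ bits. For every other $H$, $R^p(\mathrm{IndSub}(\vec H))=\Omega(n^2/p)$.*

The graph co-$P_3$ has only one orientation up to isomorphism. We find it by running Proposition 14 with directions ignored and reading the direction of its arc in one more pass. Proposition 12 and Lemma 5 give the lower bound unless $H$ is $P_3$ or $P_4$. For these two, we put the instances of [SSTW26] into our template.

**Proposition 17.** *Every orientation of $P_3$ or $P_4$ has a gadget.*

*Proof.* Write the path as $abc$ or $abcd$. We may read the path backward, and we may reverse all arcs in both the pattern and the gadget. According to whether the pattern has an internal vertex, this leaves two cases. In each we use the $(\{a\},\{b\})$-template with the stated filler.

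1. The pattern begins $a\to b\to c$. Add $a_j\to c_k$ for all $j\ne k$.
2. The pattern begins $a\to b\leftarrow c$, and continues $c\to d$ if $d$ exists. Add the directed cycle $a_j\to a_k\to c_j\to c_k\to a_j$ for all $j<k$.

Consider an induced copy of $\vec H$. A vertex $d_j$ has degree one, so it cannot play $b$ or $c$. If it played $a$, its arc would be $d_j\to c_j$, so we would be in case 1 with $c_j$ playing $b$. This is impossible, because $c_j$ would have no outgoing arc. Thus $a,b,c$ are played by clones of $a,b,c$.

In case 1, every directed two-arc path on these clones has the form $a_j\to b_i\to c_k$. It is induced only if $j=k$, and then $(i,j)\in S\cap T$.

In case 2, the vertices $b_i$ are sinks, so $a$ and $c$ are played by non-adjacent clones of $a$ or $c$. The only such pairs are $\{a_j,c_j\}$. These two vertices are opposite on every filler cycle through them, so they have no common out-neighbor along filler arcs. Hence $b$ is played by some $b_i$, and again $(i,j)\in S\cap T$. ∎

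With Lemma 5, this proves Theorem 16.

## 6 Conclusion and Open Problems

Theorems 3, 8, 11, and 16 establish the four dichotomies of [SSTW26]. Their multi-pass classification of $\mathrm{Sub}(\vec H)$ is incomplete, and the core argument gives some further cases. Proposition 7 uses non-bipartiteness only to find a cycle in $K$. With direction-preserving homomorphisms, the same proof gives $R^p(\mathrm{Sub}(\vec H))=\Omega(n^2/p)$ whenever $\vec H$ has no homomorphism to an oriented forest. This includes every pattern with a cycle whose numbers of forward and backward arcs differ.

**Question.** Can an induced $P_4$ be found deterministically with $O(1)$ passes and $n\cdot\operatorname{polylog} n$ bits?

## A Preliminaries

### A.1 Turán Bound

The following is the dependent random choice argument of [AKS03], applied directly to arcs. An oriented version also appears in [SSTW26].

**Lemma 18.** *Let $\vec W$ be WO, and let $r\ge\max\{1,\Delta'(W)\}$ be an integer. Let $\vec G$ be an oriented graph with $n\ge h$ vertices and at least $3hn^{2-1/r}$ arcs. If $Z\subseteq V(\vec G)$ and $|Z|+|V(W)|\le h$, then $\vec G-Z$ contains $\vec W$.*

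*Proof.* We embed one component at a time and add its image to $Z$, so we may assume that $W$ is connected. A single vertex can be placed anywhere outside $Z$, so assume that $W$ has an edge. Its two sides are then its sources and its sinks. Reversing all arcs of both graphs if necessary, assume that every sink has degree at most $r$. Delete the at most $hn$ arcs that meet $Z$. This leaves $m\ge2hn^{2-1/r}$ arcs.

Choose $r$ vertices independently and uniformly, and let $U$ be the set of their common in-neighbors. By convexity,
$$\mathbb E|U|=\sum_v\Big(\frac{\deg^+(v)}{n}\Big)^r\ge n\Big(\frac m{n^2}\Big)^r\ge(2h)^r.$$
Call an $r$-tuple of vertices, with repetitions allowed, *bad* if it has fewer than $h$ common out-neighbors. A bad tuple lies in $U^r$ with probability at most $(h/n)^r$, so the expected number of bad tuples in $U^r$ is at most $h^r$. Delete one vertex of each such tuple from $U$. For some outcome, at least $(2h)^r-h^r\ge h$ vertices remain.

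Map the sources injectively to these vertices. For each sink, the images of its neighbors have at least $h$ common out-neighbors, so we can map the sink to an unused one. The copy avoids $Z$, because no remaining arc meets $Z$. ∎

### A.2 Communication Complexity

In *Set-Disjointness*, Alice and Bob hold subsets of an $M$-element set and must decide whether they intersect. In *Index*, Alice holds a subset and sends one message to Bob, who holds an element and must decide whether it lies in her subset.

**Fact 19 ([KS92, KNR99]).** *Each of these problems requires $\Omega(M)$ bits of communication for success probability $2/3$, even with shared randomness.*

### A.3 Graphs without an Induced $P_4$

**Fact 20 ([Sei74]).** *If a graph on at least two vertices has no induced $P_4$, then it or its complement is disconnected.*

By induction, a $k$-vertex graph without an induced $P_4$ is built from its vertices by $k-1$ binary operations. Each operation is a disjoint union or a *join*, which is a disjoint union with all edges added between the two parts.
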